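\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem*{claimnonumber}{Claim}
\newtheorem*{qnn}{Question}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\eps{\epsilon}
\renewcommand\phi{\varphi}
\newcommand\lam{\lambda}
\newcommand\sub{\subseteq}
\newcommand\x{\times}
\newcommand\dd{\partial}
\newcommand\wt[1]{\widetilde{#1}}
\newcommand\BAR[1]{\overline{#1}}
\newcommand\hmu{\widehat\mu}
\newcommand\Tmin{T_{\min}}
\newcommand\id{\operatorname{id}}

\title[Dynamical Convexity and the Strong Chord Conjecture]{A Dynamically Convex Counterexample to the Strong Chord Conjecture and Short Reeb Orbits of High Index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

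\begin{abstract}
In its original, strong form, Arnold's chord conjecture asks for a Reeb chord with two distinct endpoints. We show that for every $n\geq3$ it fails for dynamically convex hypersurfaces in $\R^{2n}$, and that every convex hypersurface is a $C^0$-limit of such counterexamples. Our second result provides open sets of dynamically convex hypersurfaces, $C^0$-close to a given convex one, whose shortest closed Reeb orbits have arbitrarily small period and arbitrarily large index. The examples are built around product Lagrangian submanifolds whose factors have matching area spectra.
\end{abstract}

\maketitle

\section{Motivation and results}\label{sec:main}

Many theorems about convex hypersurfaces survive when convexity is weakened to a lower bound on the indices of the closed Reeb orbits. We study whether this happens for Reeb chords.

\begin{qnn}[A] Does every closed Legendrian submanifold of a dynamically convex hypersurface in $\R^{2n}$ have a Reeb chord with distinct endpoints?
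\end{qnn}

The terms have the following meaning. A \emph{star-shaped domain} is a compact neighborhood $X$ of $0$ in $\R^{2n}=\C^n$ whose boundary is smooth and transverse to the radial vector field. The form $\lam:=\frac12\sum_j(q_jdp_j-p_jdq_j)$ restricts to a contact form on $\dd X$. We write $\phi^s$ for its Reeb flow and $\Tmin(X)$ for the least period of a closed orbit. A \emph{strict chord} of a Legendrian submanifold $\Lambda\sub\dd X$ is an orbit segment that joins two distinct points of $\Lambda$.

We call $X$ \emph{dynamically convex} iff every closed orbit $\gamma$ satisfies
\[\mu_-(\gamma)\geq n+1,\]
where $\mu_-$ is the lower semicontinuous extension of the Conley--Zehnder index. A \emph{convex domain} is a convex star-shaped domain. If its boundary is positively curved, then it is dynamically convex. A domain is \emph{toric} iff it is invariant under the standard action of the $n$-torus.

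Our first result answers Question (A) negatively in all dimensions $2n\geq6$.

\begin{thm}[Dynamically convex counterexample]\label{thm:chord} Let $n\geq3$, let $X\sub\R^{2n}$ be a convex domain, and let $\eps\in(0,1)$. There exists a dynamically convex domain $\wt X$ with
\[(1-\eps)X\sub\wt X\sub X,\]
whose boundary contains a Legendrian torus without strict chords.

Instead of a torus we may obtain $S^1\x L'$, where $L'$ is any closed connected Lagrangian submanifold of $\R^{2n-4}$ with discrete area spectrum. If $X$ is a ball around $0$, then $\wt X$ may be chosen toric.
\end{thm}

Two known results limit possible improvements. Legendrian tori have strict chords for all contact forms that are $C^1$-close to the round one \cite[Corollary 1.15]{CM}. So $C^0$-closeness cannot be replaced by $C^1$-closeness. Moreover, no dynamically convex toric domain in $\R^4$ is a counterexample \cite{KZ}. So among toric domains the answer to Question (A) is positive exactly for $n=2$.

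On convex domains $\Tmin$ is a symplectic capacity. The next result shows that dynamical convexity retains nothing of this property, even generically.

\begin{thm}[Short orbits of high index]\label{thm:short} Let $n,X,\eps$ be as in Theorem \ref{thm:chord}, and let $K\in\N$. There exists a non-empty $C^\infty$-open set of dynamically convex domains $Y$ with
\[(1-\eps)X\sub Y\sub(1+\eps)X,\qquad\Tmin(Y)<\eps,\]
such that every closed orbit $\gamma$ on $\dd Y$ of period at most $(1-\eps)\Tmin(X)$ satisfies $\mu_-(\gamma)\geq K$.
\end{thm}

One step of the proofs resembles a device of J.~Swoboda and F.~Ziltener \cite{SZ}. They rescale the factors of a product until the area spectra have a common generator, which is then the minimal area of the product. This yields their lower bounds for capacities. We make the minimal area of a Lagrangian submanifold $L\sub\dd\wt X$ \emph{equal to the period of the Reeb flow on $L$}. Such an $L$ contains a Legendrian submanifold that meets each orbit in $L$ exactly once. Our $L$ is the product of a rescaled copy of $L'$ with two circles enclosing the areas
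\[jT_0\quad\text{and}\quad(Nj-1)T_0,\]
where $j,N\in\N$. A loop that winds $N$ times around the first circle and $-1$ times around the second has area $T_0$ and Maslov index $2(N-1)$. The main task is to turn these loops into Reeb orbits without creating any orbit of low index.

Applied to the Audin--Polterovich Lagrangian used in \cite{SZ}, the same device shows that convexity without a curvature condition does not force strict chords either. We denote by $B^{2n}(a)$ and $\BAR B^{2n}(a)$ the open and closed balls of radius $\sqrt{a/\pi}$ around $0$.

\begin{prop}[Convex counterexample]\label{prop:convex} For $n\geq2$ and $\eps>0$ there exists a convex domain $X$ with $\BAR B^{2n}(\pi)\sub X\sub\BAR B^{2n}(3\pi+\eps)$, whose boundary contains a closed Legendrian submanifold without strict chords.
\end{prop}

The construction behind Theorems \ref{thm:chord} and \ref{thm:short} needs two complex directions normal to a closed orbit. It therefore leaves the following open.

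\begin{qnn}[B] Is the answer to Question (A) positive for $n=2$?
\end{qnn}

\section{Remarks and related work}

\subsection*{About Theorem \ref{thm:chord}}
The chord conjecture goes back to V.~I.~Arnold \cite{Ar}. K.~Mohnke \cite{Mo} proved that every closed Legendrian submanifold of a star-shaped hypersurface has a chord, which may however be a closed orbit. Besides the case treated in \cite{CM}, strict chords were found
\begin{itemize}
\item by F.~Ziltener \cite{Zi} for the round sphere,
\item by J.~Kang \cite{Ka} for positively curved convex hypersurfaces whose set of shortest orbits has a Morse--Bott component,
\item by J.~Kang and J.~Zhang \cite{KZ} for a $C^1$-neighborhood of every dynamically convex toric domain in $\R^4$,
\item by D.~Cant \cite{Ca} for all positively curved convex hypersurfaces in $\R^4$.
\end{itemize}
Kang points out that his proof does not seem to work under the assumption of dynamical convexity. Theorem \ref{thm:chord} shows that for $n\geq3$ this assumption alone is not enough.

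The closest earlier work is an example of M.~Hutchings, presented in the introduction of \cite{Ka}. It is a toric domain in $\R^4$, $C^0$-close to the ball, whose boundary contains a Legendrian knot without strict chords. Kang remarks that it has analogues in higher dimensions. Lemma \ref{le:section} below is an abstract form of its mechanism.

Hutchings' domain is not dynamically convex. Indeed, by \cite[Proposition 1.8]{GHR} a toric domain in $\R^4$ is dynamically convex only if the outward normals of its moment image have positive entries. What is new in Theorem \ref{thm:chord} is the control of all closed orbits. The moment image of our toric example has the outward normal $(0,N,-1,0,\ldots,0)$. Hence the criterion of \cite{GHR} does not extend to $n\geq3$.

We borrow two further ideas. Modifying a periodic Reeb flow inside a solid torus, while keeping track of indices, is a method of A.~Abbondandolo, B.~Bramham, U.~Hryniewicz and P.~Salom\~ao \cite{ABHS}. That a second normal direction can keep orbits from closing up was exploited by H.~Geiges, N.~R\"ottgen and K.~Zehmisch \cite{GRZ}.

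\subsection*{About Theorem \ref{thm:short}}
For a convex domain, $\Tmin$ equals the Hofer--Zehnder capacity \cite{HZ} and the symplectic homology capacity \cite{AK,Ir}. In particular it is monotone under inclusion of convex domains. If the boundary is positively curved, then the shortest orbits have index $n+1$, see \cite[Section 2]{Ka}.

Taking $X$ to be a ball in Theorem \ref{thm:short}, we obtain
\[\inf\big\{\Tmin(Y)/c(Y)\,\big|\,Y\sub\R^{2n}\text{ dynamically convex}\big\}=0\]
for $n\geq3$ and every symplectic capacity $c$. Furthermore, the index of the shortest orbits is unbounded. Since non-degenerate contact forms are dense, both statements also hold within the class of non-degenerate domains. We are not aware of earlier examples with these properties. Dynamically convex domains that are not symplectomorphic to convex ones were first found by J.~Chaidez and O.~Edtmair \cite{CE1,CE2}, by means of the Ruelle invariant.

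\subsection*{About Proposition \ref{prop:convex}}
Kang \cite{Ka} expects strict chords to exist for the boundaries of arbitrary convex domains. The proposition shows that flat pieces of the boundary have to be excluded. It is elementary and may be known to experts. The Audin--Polterovich Lagrangian serves to make the size of the example independent of $n$. The example is not dynamically convex, since it has orbits with $\mu_-=3-n$.

\section{Background and proofs of the results of section \ref{sec:main}}

\subsection{Background}
Let $L\sub\R^{2n}$ be a closed connected Lagrangian submanifold. Its \emph{area spectrum} $S(L)$ consists of the symplectic areas of the discs with boundary in $L$. By Stokes' theorem this is the group of periods of $\lam|_L$. The spectrum of a product is the sum of the spectra of the factors.

For a star-shaped domain $X$ let $H_X$ be the positively $2$-homogeneous function that equals $1$ on $\dd X$. The flow of the Hamiltonian vector field $i\nabla H_X$ extends the Reeb flow to $\R^{2n}\setminus\{0\}$, and we denote it by $\phi^s$ as well. The boundary of a convex domain is positively curved iff the Hessian of $H_X$ is positive definite away from $0$. For the fact that this implies dynamical convexity see \cite{HWZ,Lo}.

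A path $\Phi$ in $\operatorname{Sp}(2m)$ that starts at the identity has a lower Conley--Zehnder index $\mu_-(\Phi)\in\Z$ and a mean index $\hmu(\Phi)\in\R$. Both depend only on the homotopy class of $\Phi$ with fixed ends. We use the following standard properties, see \cite{SaZe,Lo} and, for (I3), \cite{BG}.

\begin{itemize}
\item[(I1)] The index $\hmu$ is continuous, and $\mu_-$ is lower semicontinuous. We have $\mu_-(\Phi)\geq\hmu(\Phi)-m$, with equality if $\Phi$ is a loop.
\item[(I2)] The index $\hmu$ is invariant under conjugation and additive under direct sums. It vanishes on paths of unipotent matrices. On a unitary path it equals the increment of $\frac1\pi\arg\det_\C$. If $\Theta$ is a loop, then $\hmu(\Theta)\in2\Z$ and $\hmu(\Theta\Phi)=\hmu(\Theta)+\hmu(\Phi)$.
\item[(I3)] There is a constant $D$, depending only on $m$, such that $|\hmu(\Phi\Phi')-\hmu(\Phi)-\hmu(\Phi')|\leq D$ for all $\Phi,\Phi'$.
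\item[(I4)] If $\dot\Phi=iA\Phi$ on $[0,\ell]$, with symmetric matrices $A(s)\geq c\id$, then $\hmu(\Phi)\geq mc\ell/\pi$.
\end{itemize}

The indices of a closed Reeb orbit $\gamma$ are those of the linearized flow on the contact structure, in a trivialization that extends over a spanning disc. The radial and Reeb vector fields frame the symplectic complement of the contact structure, and both are preserved by the flow. Hence $\hmu(\gamma)$ is also the mean index of the path $d\phi^s(\gamma(0))$ in $\operatorname{Sp}(2n)$. We use this path to define $\hmu$ for arbitrary orbit segments. By (I1), closed orbits satisfy
\begin{equation}\label{eq:index}\mu_-(\gamma)\geq\hmu(\gamma)-(n-1),\end{equation}
with equality if the linearized return map is the identity.

We call $X$ \emph{uniformly positive} iff the infimum of $\hmu$ over all orbit segments of length $\ell$ tends to $\infty$ as $\ell\to\infty$. By (I4), convex domains with positively curved boundary have this property.

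A \emph{periodic tube} of period $T>0$ in $\dd X$ is an embedding
\[\iota\colon\R/T\Z\x B^{2n-2}(R)\to\dd X\quad\text{with}\quad\iota^*\lam=dt+\lam,\]
for some $R>0$. On the right hand side $\lam$ denotes the standard form on $\C^{n-1}$. For example, $\dd\BAR B^{2n}(1)$ contains the periodic tube
\begin{equation}\label{eq:ball}\iota(t,z):=e^{2\pi it}\Big(\sqrt{1/\pi-|z|^2},\,z\Big),\qquad T=R=1.\end{equation}

\subsection{Proof of Theorem \ref{thm:chord} (Dynamically convex counterexample)}
We first create a periodic tube and then modify the flow inside it. These steps are the content of the next two propositions.

\begin{prop}[Creating a tube]\label{prop:tube} Let $X\sub\R^{2n}$ be a convex domain and $\eps\in(0,1)$. There exists a convex domain $X'$ with $(1-\eps)X\sub X'\sub X$, whose boundary is positively curved and contains a periodic tube.
\end{prop}

\begin{prop}[Modifying a tube]\label{prop:modify} Let $n\geq3$, and let $X\sub\R^{2n}$ be a dynamically convex domain whose boundary contains a periodic tube. Let $L'$ be as in Theorem \ref{thm:chord}, $N\geq n+1$ an integer, and $\eps\in(0,1)$. There exists a dynamically convex domain $\wt X$ with $(1-\eps)X\sub\wt X\sub X$ and the following properties.
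\begin{itemize}
\item[(i)] $\dd\wt X$ contains a Legendrian submanifold diffeomorphic to $S^1\x L'$ without strict chords, and a closed orbit of period less than $\eps$.
\item[(ii)] Every closed orbit on $\dd\wt X$ of period less than $(1-\eps)\Tmin(X)$ satisfies $\mu_-\geq2N-n-1$.
\item[(iii)] If $X$ is uniformly positive, then so is $\wt X$.
\end{itemize}
\end{prop}

The Legendrian submanifold in (i) comes from the following lemma.

\begin{lemma}\label{le:section} Let $X$ be a star-shaped domain, $L\sub\dd X$ a closed connected Lagrangian submanifold of $\R^{2n}$, and $T>0$. Assume that $S(L)\sub T\Z$ and $\phi^T|_L=\id$. Then $L$ contains a closed Legendrian submanifold of $\dd X$ without strict chords. It is diffeomorphic to the space of Reeb orbits in $L$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{le:section}] The Reeb vector field is symplectically orthogonal to $T\dd X\supseteq TL$, so it is tangent to $L$. Since $S(L)\sub T\Z$, the form $\lam|_L$ has a primitive $\Theta\colon L\to\R/T\Z$. It satisfies
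\[\Theta(\phi^s(y))=\Theta(y)+s.\]
Hence $\Theta$ is a submersion, and $\Lambda:=\Theta^{-1}(0)$ is a closed Legendrian submanifold. For $y\in\Lambda$ we have $\phi^s(y)\in\Lambda$ only if $s\in T\Z$, and then $\phi^s(y)=y$. So $\Lambda$ meets every orbit in $L$ in exactly one point. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tube}] We choose a convex domain $X_0$ with positively curved boundary that contains $(1-\eps)X$ in its interior and lies in the interior of $X$. It suffices to find $X'$ arbitrarily $C^0$-close to $X_0$. By \cite{We} there is a simple closed orbit $\gamma$ on $\dd X_0$. After rescaling, its period is $1$.

The contact neighborhood theorem \cite[Theorem 2.5.15]{Ge} provides coordinates $(t,z)\in\R/\Z\x\C^{n-1}$ near $\gamma$, with $\gamma(t)=(t,0)$, in which the contact form is $(dt+\lam)/F_0$ for some function $F_0>0$. Since $\gamma$ is a Reeb orbit, $F_0=1$ and $dF_0=0$ along $z=0$. Thus $F_0=1+Q_0+O(|z|^3)$, where $Q_0(t,\cdot)$ is a quadratic form. We choose $k\in\N$ such that $Q:=k\pi|z|^2-Q_0\geq0$, and define
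\[F_1:=1+k\pi|z|^2,\qquad E:=F_1/F_0-1=Q+O(|z|^3).\]

Let $\beta_0\colon\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,-1]$, and equal to $0$ on $[0,\infty)$. For small $\eta>0$ we set
\[\beta(z):=\beta_0\big(\eta\log(|z|/\eta)\big),\qquad G:=1+\beta E.\]
The function $\beta$ equals $1$ near $z=0$ and vanishes for $|z|\geq\eta$. It satisfies $|d\beta|\leq C\eta/|z|$ and $|d^2\beta|\leq C\eta/|z|^2$. Here $C$ stands for constants that do not depend on $\eta$. We also have $|E|\leq C|z|^2$ and $|dE|\leq C|z|$. Since $Q\geq0$, the Hessian of $E$ is bounded below by $-C|z|$. The product rule now gives
\begin{equation}\label{eq:G}|G-1|+|dG|\leq C\eta,\qquad d^2G\geq-C\eta.\end{equation}

We extend $G$ by $1$ to $\dd X_0$, and then to $\R^{2n}\setminus\{0\}$ as a function that is constant on rays. Under a change of coordinates the Hessian transforms as a quadratic form, up to terms linear in $dG$. So \eqref{eq:G} also holds in Euclidean coordinates along $\dd X_0$. For small $\eta$ the Hessian of $GH_{X_0}$ is therefore positive definite along $\dd X_0$, and by homogeneity on all of $\R^{2n}\setminus\{0\}$. Hence $X':=\{GH_{X_0}\leq1\}$ is convex with positively curved boundary. It tends to $X_0$ as $\eta\to0$.

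We identify $\dd X'$ radially with $\dd X_0$. Near $z=0$ its contact form is then $(dt+\lam)/F_1$. The substitution
\[z=\frac{e^{2\pi ikt}z'}{\sqrt{1-k\pi|z'|^2}}\]
turns $dt+\lam$ into $(dt+\lam)/(1-k\pi|z'|^2)$, and $F_1$ into $1/(1-k\pi|z'|^2)$. So $(t,z')$ parametrizes a periodic tube, and Proposition \ref{prop:tube} is proved.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:modify}] We will find a closed orbit of arbitrarily small period, and the other assertions are invariant under rescaling. So we may assume that the tube $\iota$ has period $1$. In particular $\Tmin(X)\leq1$. We parametrize the cone over the tube by
\begin{gather*}
M:=\big\{(r,t,\zeta)\in(0,\infty)\x\R/\Z\x\C^{n-1}\,\big|\,\pi|\zeta|^2<rR\big\},\\
\Psi\colon M\to\R^{2n},\qquad\Psi(r,t,\zeta):=\sqrt r\,\iota\big(t,\zeta/\sqrt r\big).
\end{gather*}
Then $\Psi^*\lam=r\,dt+\lam$ and $H_X\circ\Psi=r$. In particular $d\Psi$ takes values in $\operatorname{Sp}(2n)$.

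Let $2m_0$ be the mean index of the loop $t\mapsto d\Psi(1,t,0)\,d\Psi(1,0,0)^{-1}$. This loop is the linearized flow along the central orbit of the tube. By the equality case of \eqref{eq:index}, that orbit has $\mu_-=2m_0-(n-1)$. Since $X$ is dynamically convex, it follows that
\begin{equation}\label{eq:m0}m_0\geq n.\end{equation}

We write $\zeta=(\zeta_1,\zeta_2,w)\in\C\x\C\x\C^{n-3}$ and define
\[x=(x_1,x_2,x_3):=\frac\pi r\big(|\zeta_1|^2,|\zeta_2|^2,|w|^2\big),\qquad\sigma:=Nx_1-x_2.\]
(For $n=3$ we have $x_3=0$.) We fix $a>0$ with $(3N+4)a\leq R$ and $m_0a\leq1$. We also fix a smooth function $\chi=\chi(x_1,x_3)$ with values in $[0,1]$ and compact support in $(a,3a)\x(-a,a)$. We require that $\chi=1$ near $(2a,0)$, and that $\dd_{x_3}\chi=0$ along $x_3=0$.

The construction depends on two more parameters, $\delta\in(0,1)$ and $\tau\in(0,a/4)$. The letter $C$ now denotes constants that depend on neither of them.

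\begin{claim}\label{claim:f} For every $\delta$ there exist a non-empty open interval $I\sub(1,2)$ and a number $u_0>0$ such that the following holds. For every $\tau$ there is a smooth function $f\colon\R\to[0,2\delta]$ with compact support in $(0,a)$, satisfying
\begin{gather}
\label{eq:f}f'(s)\geq-C\delta,\qquad sf'(s)\leq1+f(s),\qquad\forall s\in\R,\\
\label{eq:flat}1+f(s)=s/T_0,\quad\forall s\in\tau I,\qquad\text{where }T_0:=\tau u_0.
\end{gather}
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:f}] We fix a smooth function $\psi\geq0$ with support in $(a/2,a)$ and integral $1$. Given $\delta$, let $\vartheta\colon\R\to[0,1]$ be a smooth function with support in $(1,1+\delta)$ that equals $1$ on some open interval $I$. We define
\[\theta:=\int_1^2\frac{\vartheta(u)}u\,du\leq\delta,\qquad g(s):=\int_0^s\Big(\frac{\vartheta(u/\tau)}u-\theta\psi(u)\Big)du,\]
and $f:=e^g-1$. Since $2\tau<a/2$, the function $g$ first increases from $0$ to $\theta$ and then decreases to $0$. Hence $f$ has compact support in $(0,a)$, and $0\leq f\leq e^\delta-1\leq2\delta$.

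For $s>0$ we have
\[f'(s)=\big(1+f(s)\big)\big(\vartheta(s/\tau)/s-\theta\psi(s)\big),\]
which implies \eqref{eq:f}. For $v\in I$ we have $g(\tau v)=\int_1^v\vartheta(u)\,du/u=\log(v/u_0)$, with a constant $u_0$ that depends only on $\vartheta$. This gives \eqref{eq:flat}, and Claim \ref{claim:f} follows.
\end{proof}

We define
\[F(x):=1+\chi(x_1,x_3)f(\sigma).\]
Let $W\sub M$ be the support of $F-1$. On $W$ we have
\begin{equation}\label{eq:W}a<x_1<3a,\quad0<\sigma<a,\quad0<x_2<3Na,\quad x_3<a.\end{equation}
So $\Psi(W)$ is the cone over a compact subset of the tube. We define the star-shaped domain $\wt X$ by
\[H_{\wt X}\circ\Psi:=rF(x)\ \text{ on }M,\qquad H_{\wt X}:=H_X\ \text{ outside }\Psi(W).\]
We assume that $1/(1+2\delta)\geq1-\eps$. Since $1\leq F\leq1+2\delta$, we then have $(1-\eps)X\sub\wt X\sub X$.

The Hamiltonian flow of $rF(x)$ preserves $r$ and $x$. It is given by
\begin{equation}\label{eq:flow}(r,t,\zeta)\mapsto\big(r,\;t+s\nu_0,\;e^{2\pi is\nu_1}\zeta_1,\;e^{2\pi is\nu_2}\zeta_2,\;e^{2\pi is\nu_3}w\big),\end{equation}
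where $\nu_j:=\dd_{x_j}F$ for $j=1,2,3$, and $\nu_0:=F-\sum_{j=1}^3x_j\nu_j$. With the abbreviations
\[b:=\chi f'(\sigma),\qquad c_1:=f(\sigma)\,\dd_{x_1}\chi,\qquad c_3:=f(\sigma)\,\dd_{x_3}\chi,\]
the frequencies are
\begin{equation}\label{eq:nu}\begin{gathered}\nu_0=1+\chi f-\sigma b-x_1c_1-x_3c_3,\\
\nu_1=Nb+c_1,\qquad\nu_2=-b,\qquad\nu_3=c_3.\end{gathered}\end{equation}
By Claim \ref{claim:f},
\begin{equation}\label{eq:bc}b\geq-C\delta,\qquad|c_1|+|c_3|\leq C\delta.\end{equation}

The set $W$ is invariant under the flow. An orbit on $\dd\wt X$ outside $\Psi(W)$ is an orbit on $\dd X$, with the same linearized flow. It remains to study the orbits in $W$. Their indices are governed by the function
\begin{align*}\rho&:=m_0\nu_0+\nu_1+\nu_2+(n-3)\nu_3\\
&\phantom{:}=m_0(1+\chi f)+(N-1-m_0\sigma)b+(1-m_0x_1)c_1+(n-3-m_0x_3)c_3.
\end{align*}
By \eqref{eq:W} the coefficient of $b$ lies in $[0,N]$. So \eqref{eq:bc} gives $\rho\geq m_0-C\delta$ on $W$. We now fix $\delta$ so small that, for every $\tau$,
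\begin{equation}\label{eq:small}\rho\geq1,\qquad Nb>-1,\qquad N|c_1|<1,\qquad N|c_3|<1\qquad\text{on }W.\end{equation}

\begin{claim}\label{claim:mean} For a closed orbit $\gamma$ in $W$ of period $P$, the numbers $\kappa_j:=P\nu_j$ are integers, and $\hmu(\gamma)=2P\rho$. Every orbit segment in $W$ of length $\ell$ satisfies $\hmu\geq2\ell-C$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:mean}] On $W$ we have $\zeta_1,\zeta_2\neq0$. Hence \eqref{eq:flow} shows that $\kappa_0,\kappa_1,\kappa_2\in\Z$, and that $\kappa_3\in\Z$ if $w\neq0$. If $w=0$ then $\kappa_3=0$, by our choice of $\chi$.

The derivative of the map \eqref{eq:flow} is $U_s(\id+sS)$, where
\begin{gather*}U_s:=\id_{\R^2}\oplus\,e^{2\pi is\nu_1}\oplus e^{2\pi is\nu_2}\oplus e^{2\pi is\nu_3}\id_{\C^{n-3}},\\
Sv:=\big(0,\;d\nu_0(v),\;2\pi i\,d\nu_1(v)\zeta_1,\;2\pi i\,d\nu_2(v)\zeta_2,\;2\pi i\,d\nu_3(v)w\big).\end{gather*}
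The functions $\nu_j$ depend only on $x$, and $dx(Sv)=0$. Therefore $S^2=0$, and the symplectic matrices $\id+sS$ are unipotent. Let $A_s$ denote $d\Psi$ at the point of the orbit at time $s$. The linearized flow in $\R^{2n}$ is conjugate to
\[(A_0^{-1}A_s)\cdot U_s\cdot(\id+sS).\]

For a closed orbit the first two factors are loops. Since $M$ deformation retracts to the $t$-circle, the first has mean index $2m_0\kappa_0$. The second has mean index $2(\kappa_1+\kappa_2+(n-3)\kappa_3)$, and the third has mean index $0$. Now (I2) gives $\hmu(\gamma)=2P\rho$.

A segment of length $\ell$ is homotopic in $M$, with fixed ends, to a loop that winds $\lfloor\ell\nu_0\rfloor$ times around the $t$-circle, followed by a path from a fixed compact family. So the first factor has mean index at least $2m_0\nu_0\ell-C$. By (I2), (I3) and \eqref{eq:small}, the segment satisfies $\hmu\geq2\ell\rho-C\geq2\ell-C$. Claim \ref{claim:mean} is proved.
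\end{proof}

The next claim is the heart of the proof. It says that an orbit which drifts in the direction $(N,-1)$ cannot close up before it has collected a large index.

\begin{claim}\label{claim:lattice} A closed orbit in $W$ of period $P$ satisfies
\[P\rho\geq N-1,\qquad\text{or else}\qquad P\rho\geq n\ \text{ and }\ P\geq1/(1+2\delta).\]
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:lattice}] Assume that $P\rho<N-1$. Then $P<N$, by \eqref{eq:small}. By \eqref{eq:nu} and Claim \ref{claim:mean}, the numbers
\[Pc_1=\kappa_1+N\kappa_2,\qquad Pc_3=\kappa_3,\qquad Pb=-\kappa_2\]
are integers. Hence \eqref{eq:small} forces $c_1=c_3=0$ and $Pb\geq0$. Using \eqref{eq:f}, we obtain
\[\nu_0=(1-\chi)+\chi\big(1+f(\sigma)-\sigma f'(\sigma)\big)\geq0.\]
Thus
\[N-1>P\rho=m_0\kappa_0+(N-1)Pb,\]
where $\kappa_0$ and $Pb$ are non-negative integers. It follows that $b=0$. Therefore $\kappa_0=P(1+\chi f)$ is a positive integer. This gives $P\geq1/(1+2\delta)$, and $P\rho\geq m_0\geq n$ by \eqref{eq:m0}. Claim \ref{claim:lattice} is proved.
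\end{proof}

Since $N-1\geq n$, Claims \ref{claim:mean} and \ref{claim:lattice} and inequality \eqref{eq:index} show that every closed orbit in $W$ satisfies $\mu_-\geq2n-(n-1)=n+1$. Hence $\wt X$ is dynamically convex. A closed orbit of period less than $(1-\eps)\Tmin(X)\leq1/(1+2\delta)$ lies in $W$ and satisfies the first alternative in Claim \ref{claim:lattice}. This proves {\bf(ii)}. The second part of Claim \ref{claim:mean} proves {\bf(iii)}.

All of this holds for every $\tau$. To prove {\bf(i)}, we let $\tau$ tend to $0$. Consider the open set $O\sub M$ of points at which $\sigma\in\tau I$ and near which $\chi=1$. By \eqref{eq:flat} we have
\begin{equation}\label{eq:O}rF(x)=\frac{N\pi|\zeta_1|^2-\pi|\zeta_2|^2}{T_0}\qquad\text{on }O.\end{equation}

We fix $r_0>0$ with $u_0/r_0\in I$, and $A'>0$ with $S(L')\sub A'\Z$. The map
\[(q+ip,w)\mapsto(r,t,w):=(r_0+q,p,w)\]
is a symplectic embedding of a small ball around $0\in\C\x\C^{n-3}$. For small $\tau$ we denote by $L'_\tau$ the image of $\sqrt{T_0/A'}\,L'$ under this map. Two primitives of the symplectic form on a ball differ by an exact form. So the periods of $r\,dt+\lam$ on $L'_\tau$ lie in $T_0\Z$. We set $j:=\lfloor2ar_0/T_0\rfloor$ and define the Lagrangian submanifold
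\[L:=\big\{(r,t,w)\in L'_\tau,\ \ \pi|\zeta_1|^2=jT_0,\ \ \pi|\zeta_2|^2=(Nj-1)T_0\big\}.\]

On $L$ we have $\sigma=T_0/r=\tau u_0/r$. As $\tau\to0$, the triple $(r,x_1,x_3)$ converges to $(r_0,2a,0)$, uniformly on $L$. Hence $L\sub O$ for small $\tau$. By \eqref{eq:O} we have $rF(x)=1$ on $L$, that is, $\Psi(L)\sub\dd\wt X$. All three factors of $L$ have their periods in $T_0\Z$, so $S(\Psi(L))\sub T_0\Z$.

Again by \eqref{eq:O}, the flow on $L$ fixes $(r,t,w)$ and acts by
\[(\zeta_1,\zeta_2)\mapsto\big(e^{2\pi iNs/T_0}\zeta_1,\,e^{-2\pi is/T_0}\zeta_2\big).\]
It has period $T_0$, and its orbit space is $S^1\x L'$. Lemma \ref{le:section} provides the Legendrian submanifold required in (i). Since $T_0=\tau u_0$ is as small as we wish, the proof of Proposition \ref{prop:modify} is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chord}] We apply Proposition \ref{prop:tube} to $X$, and Proposition \ref{prop:modify} to the resulting domain $X'$, both with $\eps/2$ in place of $\eps$. This gives a dynamically convex domain $\wt X$ with $(1-\eps)X\sub\wt X\sub X$, and a Legendrian $S^1\x L'$ without strict chords. For $L'=(S^1)^{n-2}$ it is a torus.

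If $X$ is a ball, we rescale it to $\BAR B^{2n}(1)$ and apply Proposition \ref{prop:modify} directly to the tube \eqref{eq:ball}. The functions $r,x_1,x_2,x_3$ then depend only on the absolute values of the standard coordinates of $\C^n$. Hence $\wt X$ is toric.
\end{proof}

\subsection{Proof of Theorem \ref{thm:short} (Short orbits of high index)}
We show that the index estimates for $\wt X$ are stable under perturbation.

We choose $\eps'\in(0,\eps)$ with $(1-\eps')^3>1-\eps$, and $N\geq n+1$ with $2N-n-1\geq K$. We apply Propositions \ref{prop:tube} and \ref{prop:modify} with $\eps'$. By monotonicity of $\Tmin$ on convex domains, $\Tmin(X')\geq(1-\eps')^2\Tmin(X)$. So we obtain a dynamically convex and uniformly positive domain $\wt X$ with $(1-\eps')^2X\sub\wt X\sub X$ and $\Tmin(\wt X)<\eps$, which satisfies
\begin{equation}\label{eq:K}\mu_-(\gamma)\geq K\quad\text{for all closed orbits $\gamma$ of period}\leq(1-\eps)\Tmin(X).\end{equation}

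\begin{claimnonumber} Every star-shaped domain $Y$ sufficiently $C^\infty$-close to $\wt X$ is dynamically convex and satisfies \eqref{eq:K}.
\end{claimnonumber}

\begin{proof}[Proof of the claim] Let $D$ be as in (I3). We choose $\ell$ such that all orbit segments of length $\ell$ on $\dd\wt X$ have $\hmu>D+1$. By continuity and compactness the same holds for all $Y$ near $\wt X$. We cut a closed orbit on $\dd Y$ of period $P$ into $\lfloor P/\ell\rfloor$ such segments and a shorter one. Then (I3) gives $\hmu\geq\lfloor P/\ell\rfloor-C$, with $C$ independent of $Y$ and of the orbit. By \eqref{eq:index} there is thus a number $P_0$ such that all closed orbits of period at least $P_0$ have $\mu_-\geq n+1$.

If the claim were false, there would be domains $Y_k\to\wt X$ with closed orbits $\gamma_k$ that all violate the inequality $\mu_-\geq n+1$, or all violate \eqref{eq:K}. Their periods are bounded above. They are also bounded away from $0$, since the Reeb vector field of $\wt X$ has no zeros. So a subsequence converges to a closed orbit $\gamma$ on $\dd\wt X$. By lower semicontinuity of $\mu_-$, the orbit $\gamma$ violates the same condition. This contradiction establishes the claim.
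\end{proof}

We pick a simple closed orbit on $\dd\wt X$ of period less than $\eps$. As usual, it can be made non-degenerate by an arbitrarily $C^\infty$-small perturbation of $H_{\wt X}$ that changes the Hessian along the orbit, but not the $1$-jet. The orbit then persists under all further small perturbations. Hence a small neighborhood of the perturbed domain has all the properties stated in Theorem \ref{thm:short}. \qed

\subsection{Proof of Proposition \ref{prop:convex} (Convex counterexample)}
For $n=2$ let $L'\sub\C$ be the unit circle. For $n\geq3$ we take the rescaled Audin--Polterovich Lagrangian
\[L':=\big\{\sqrt2\,zq\,\big|\,z\in S^1\sub\C,\ q\in S^{n-2}\sub\R^{n-1}\big\}\sub\C^{n-1}.\]
By \cite[Lemma 8]{SZ} the submanifold $L'/\sqrt2$ has minimal area $\pi/2$. So in both cases $S(L')=\pi\Z$, and $|w|^2\leq2$ for all $w\in L'$.

Let $h\colon[0,\infty)\to[0,\infty)$ be a smooth convex function that vanishes on a neighborhood of $[0,2]$ and satisfies $h(2+\eps/\pi)>1$. Then
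\[X:=\big\{(z,w)\in\C\x\C^{n-1}\,\big|\,|z|^2+h(|w|^2)\leq1\big\}\]
is a convex domain with $\BAR B^{2n}(\pi)\sub X\sub\BAR B^{2n}(3\pi+\eps)$. Near $L:=S^1\x L'$ its boundary coincides with $\{|z|=1\}$. Hence the Reeb flow on $L$ is $(z,w)\mapsto(e^{2is}z,w)$, which has period $\pi$. Since $S(L)=\pi\Z$, Lemma \ref{le:section} applies with $T=\pi$. \qed

\end{document}
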